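\documentclass[twocolumn,pra,aps,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{One Relative Phase Completes the Commuting Mass-Matrix Model:\\ Explicit CPV with an Exact CKM Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Hermitian quark mass matrix whose real and imaginary parts commute has five parameters and is diagonalized in closed form. Lin proposed such matrices as an explicit description of CP violation (CPV). A pair of them, however, forces four CKM moduli to coincide and, by an argument known from multi-Higgs models, conserves CP. We prove that one relative phase, attached to a single generation, removes both defects. With it, the same two patterns reproduce any quark masses and every unitary $3\times3$ mixing matrix exactly. For each assignment of quarks to eigenvalues, the least number of phases needed is shown to be zero, one or two according to an explicit test on the CKM moduli. The moduli and the Jarlskog invariant are derived in closed form, and these relations are inverted using square roots only. The measured CKM matrix has exactly four one-phase realizations, all with a phase between $22^\circ$ and $27^\circ$ in magnitude. The assignment preferred in earlier fits is not among them. We also determine what remains of the proposed enhancement of the baryon asymmetry of the universe (BAU).
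\end{abstract}
\maketitle

\section{Introduction}

CP violation has been an experimental fact since 1964 \cite{Christenson}, and the standard model (SM) attributes it to a phase in the Cabibbo-Kobayashi-Maskawa (CKM) matrix \cite{KM}. That phase is inherited from the quark mass terms
\begin{equation}
-{\cal L}_m=\bar u_L M^u u_R+\bar d_L M^d d_R+{\rm h.c.}
\end{equation}
A rotation of the right-handed fields makes each $M^q$ Hermitian and non-negative. If $U^qM^qU^{q\dagger}$ is diagonal, the CKM matrix is $V=U^uU^{d\dagger}$, and the strength of CPV is measured by the Jarlskog invariant $J$ \cite{Jarlskog}. We take the three masses of each sector to be distinct.

Lin \cite{Lin2019} sought an explicit route from $M^q$ to $V$ by requiring the real and imaginary parts of $M=M_R+M_I$ to commute,
\begin{equation}
[M_R,M_I]=0. \label{comm}
\end{equation}
This leaves five parameters per sector. With equal diagonal elements he found four patterns, called $S_N$-symmetric, and reported $J\simeq0.171$. He later diagonalized the whole five-parameter family, with Eq.~(\ref{comm}) imposed on $MM^\dagger$ \cite{Lin2021}, and applied it to the BAU \cite{Lin2022}. The most recent accounts are Refs.~\cite{Lin2026a,Lin2026b}.

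The model has two defects. First, four CKM moduli are always equal. The fit of Ref.~\cite{Lin2021} has $|V_{us}|=|V_{cd}|=|V_{cb}|=|V_{ts}|\simeq0.122$. References~\cite{Lin2021,Lin2026a} conclude that the cure is a return to general nine-parameter matrices, and they leave that extension open.

Second, $J$ vanishes identically, contrary to Refs.~\cite{Lin2019,Lin2026a,Lin2026b}. This fact is not new. Mixing matrices of the same form occur in flavor-conserving multi-Higgs models \cite{Ecker,Gronau}, where they are known to conserve CP; see Sec.~4 of Ref.~\cite{Alves}.

Here we find the smallest extension by phases that cures both defects. Let ${\cal M}$ and ${\cal M}'$ be non-real solutions of Eq.~(\ref{comm}), and put
\begin{equation}
M^u={\cal M},\qquad M^d=P{\cal M}'P^\dagger, \label{model}
\end{equation}
with $P$ diagonal and unitary. By the number of phases we mean the number of diagonal entries of $P$ that differ from 1. Lin's model is $P={\bf 1}$. Up to a rephasing of $d_R$, one phase amounts to multiplying one row of ${\cal M}'$ by $e^{i\phi}$.

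Each of ${\cal M}$ and ${\cal M}'$ has one real eigenvector, labeled $0$, and a complex-conjugate pair, labeled $\pm$. An \emph{assignment} distributes these labels among the quarks of each sector. For a given assignment define
\begin{align}
w&=|V_{00}|^2,\nonumber\\
2\tau&=|V_{++}|^2+|V_{--}|^2-|V_{+-}|^2-|V_{-+}|^2,\nonumber\\
2\alpha&=|V_{0+}|^2-|V_{0-}|^2,\nonumber\\
2\beta&=|V_{+0}|^2-|V_{-0}|^2, \label{inv}
\end{align}
and
\begin{equation}
\Xi=w-\tau^2 .
\end{equation}
Our main result is the following.\\

{\bf Theorem.} \emph{Fix the masses, a unitary $3\times3$ matrix $V$ and an assignment. The least number of phases with which Eq.~(\ref{model}) reproduces the masses and $V$, up to rephasing, is}
\begin{itemize}
\item \emph{zero if $\Xi=\alpha=\beta=0$;}
\item \emph{one in every other case with $\Xi\ge0$;}
\item \emph{two if $\Xi<0$.}
\end{itemize}
\emph{If $V_{00}$ is an element of largest modulus, then $\Xi\ge0$. One phase therefore suffices for every $V$, and at least one is needed whenever $J\ne0$.}\\

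The idea of a relative phase matrix has precedents. Harrison and Scott \cite{HS} attached phases to circulant mass matrices. Theirs is a special case of Eq.~(\ref{model}), and it gives only circulant CKM matrices. Nebot, Botella and Branco \cite{NBB} placed a phase on one generation between two general real rotations, which contain six angles. Universal forms of another kind, with texture zeros, go back to Ref.~\cite{BLM}. To our knowledge the criterion $\Xi\ge0$, the sufficiency of one phase for the five-parameter patterns, and the explicit inversion below are new.

Section II diagonalizes the matrices and proves the theorem in four cases. Section III applies it to the measured CKM matrix, to the $S_N$ patterns and to the BAU. Section IV summarizes the results and their limits.

\section{The $M$ matrices, their $U$ matrices and the number of phases}

We first put Lin's solution \cite{Lin2021} in a geometric form. For a real unit vector
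\begin{equation}
n=(\sin\theta\cos\psi,\ \sin\theta\sin\psi,\ \cos\theta)^T
\end{equation}
let $L_n$ be the spin-one matrix defined by $L_nv=i\,n\times v$. Its eigenvalues are $\pm1$ and $0$, with eigenvectors
\begin{equation}
v_\pm=\frac{e_\theta\pm i\,n\times e_\theta}{\sqrt2},\qquad v_0=n,
\end{equation}
where $e_\theta=\partial n/\partial\theta$.

Every nonzero imaginary Hermitian $3\times3$ matrix can be written as $M_I=CL_n$. Its eigenvalues are simple, so Eq.~(\ref{comm}) holds exactly when $M_R$ is diagonal in the same basis. Since $M_R$ is real and $v_-=v_+^*$, it has equal eigenvalues on $v_+$ and $v_-$. The non-real solutions of Eq.~(\ref{comm}) are thus
\begin{equation}
{\cal M}=A\,{\bf 1}+B\,nn^T+CL_n, \label{axial}
\end{equation}
with masses
\begin{equation}
m_\pm=A\pm C,\qquad m_0=A+B .
\end{equation}
They are diagonalized by the matrix $U(n)$ with rows $v_+^\dagger$, $v_-^\dagger$, $v_0^\dagger$.

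The square and the positive square root of Eq.~(\ref{axial}) have the same form, so it is immaterial whether Eq.~(\ref{comm}) is imposed on $M$ or on $MM^\dagger$. In the variables of Refs.~\cite{Lin2021,Lin2026a,Lin2026b}, $n\propto(xy,y,x)$.

The constants $A,B,C$ reproduce any masses, so only the mixing remains to be studied. With primes for the down sector,
\begin{equation}
V=U(n)\,P\,U(n')^\dagger . \label{V}
\end{equation}

We need two facts about an arbitrary unitary $V$. First, the quantities in Eq.~(\ref{inv}) fix all the moduli. For $a,j=\pm1$, the row and column sums give
\begin{align}
|V_{0j}|^2&=\tfrac12(1-w)+j\alpha,\nonumber\\
|V_{a0}|^2&=\tfrac12(1-w)+a\beta,\nonumber\\
|V_{aj}|^2&=\tfrac14(1+w)+\tfrac12(aj\tau-a\beta-j\alpha). \label{moduli}
\end{align}
We set $J={\rm Im}(V_{++}V_{--}V_{+-}^*V_{-+}^*)$, which is the usual invariant when $(+,-,0)$ is a cyclic permutation of the mass ordering in both sectors. The moduli and the sign of $J$ determine a unitary $3\times3$ matrix up to rephasing \cite{BL}. It is therefore enough to reproduce $w,\tau,\alpha,\beta$ and $J$.

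Second, these five numbers obey
\begin{align}
16J^2={}&\Xi(1-w)^2+4\tau\alpha\beta(1+w)\nonumber\\
&-4\alpha^2\beta^2-4w(\alpha^2+\beta^2). \label{J2}
\end{align}
To verify this, use the Fritzsch-Xing form \cite{FX}. Up to rephasing, $V=R_{12}(\vartheta_u)\,{\rm diag}(e^{-i\varphi},1,1)\,R_{23}(\vartheta)R_{12}(\vartheta_d)^T$, where $R_{kl}$ are plane rotations. Then $w=\cos^2\vartheta$ and
\begin{align*}
2\alpha&=-(1-w)\cos2\vartheta_d,\\
2\beta&=-(1-w)\cos2\vartheta_u,\\
\tau&=\tfrac12(1+w)\cos2\vartheta_u\cos2\vartheta_d+\rho\cos\varphi,\\
4J&=(1-w)\,\rho\sin\varphi,
\end{align*}
with $\rho=\cos\vartheta\sin2\vartheta_u\sin2\vartheta_d$. Eliminating $\varphi$ gives Eq.~(\ref{J2}).

Now suppose that there is at most one phase. After a permutation of the generations,
\begin{equation}
P={\rm diag}(1,1,\omega),\qquad\omega=e^{i\phi}.
\end{equation}
A common rotation of $n$ and $n'$ about the third axis $e_3$ commutes with $P$, so only the relative azimuth $\chi=\psi'-\psi$ matters. Write $c,s$ and $c',s'$ for the cosines and sines of $\theta$ and $\theta'$, and put
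\begin{equation}
X=ss'\cos\chi,\quad Y=ss'\sin\chi,\quad Z=cc'. \label{XYZ}
\end{equation}
We claim that
\begin{subequations}\label{fwd}
\begin{align}
w&=X^2+Z^2+2XZ\cos\phi,\label{fw}\\
\tau&=Z+X\cos\phi,\label{ft}\\
\alpha&=c\,Y\sin\phi,\qquad\beta=c'\,Y\sin\phi,\label{fa}\\
J&=\tfrac14\sin\phi\,\big[X(1-w)-2Y^2(X+Z\cos\phi)\big].\label{fJ}
\end{align}
\end{subequations}

Equation~(\ref{fw}) follows from $V_{00}=n^TPn'=X+Z\omega$. For the others introduce $K=L_n$ and $K'=PL_{n'}P^\dagger$. These act on the up and down mass eigenstates, respectively, as multiplication by their labels. Hence
\begin{equation}
2\tau={\rm tr}(KK')=2n_3n_3'+2(n_1n_1'+n_2n_2')\cos\phi, \label{trace}
\end{equation}
which is Eq.~(\ref{ft}).

Likewise $2\alpha=n^TK'n$ and $2\beta=(Pn')^\dagger K(Pn')$. For any complex vector $z$,
\begin{equation}
z^\dagger L_nz=2\,n\cdot({\rm Re}\,z\times{\rm Im}\,z).
\end{equation}
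Applying this to $L_{n'}$ with $z=P^\dagger n$, and to $L_n$ with $z=Pn'$, gives Eq.~(\ref{fa}).

For $J$, consider
\begin{equation}
T=(n^TK'KPn')\,V_{00}^*=\sum_{a,j=\pm1}aj\,V_{0j}V_{a0}V_{00}^*V_{aj}^* .
\end{equation}
By unitarity each of the four terms has imaginary part $-J$, so ${\rm Im}\,T=-4J$. The factor in parentheses equals $(n'\times Pn)^TP^\dagger(n\times Pn')$. With $\perp$ denoting the part orthogonal to $e_3$,
\begin{align*}
n\times Pn'&=Ye_3+e_3\times(c\,n'_\perp-\omega c'\,n_\perp),\\
n'\times Pn&=-Ye_3+e_3\times(c'\,n_\perp-\omega c\,n'_\perp).
\end{align*}
Using $c^2s'^2+c'^2s^2=1-X^2-Y^2-Z^2$, that factor is
\begin{align}
&-Y^2\omega^*+XZ(1+\omega^2)-\omega(c^2s'^2+c'^2s^2)\nonumber\\
&\qquad=2iY^2\sin\phi-(1-w)\,\omega .
\end{align}
Multiplying by $V_{00}^*=X+Z\omega^*$ and taking the imaginary part proves Eq.~(\ref{fJ}).

Two consequences of Eqs.~(\ref{fwd}) govern what follows. Put
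\begin{equation}
\xi=X\sin\phi,\qquad h=Y^2\sin^2\phi .
\end{equation}
Equations~(\ref{fw}) and (\ref{ft}) give
\begin{equation}
\Xi=\xi^2\ge0. \label{nec}
\end{equation}
Next multiply Eq.~(\ref{fJ}) by $4\xi$, and use $X(X+Z\cos\phi)=w-\tau Z$ and $Zh=\alpha\beta$. The result is
\begin{equation}
4\xi J=\Sigma-2wh,\qquad\Sigma\equiv\Xi(1-w)+2\tau\alpha\beta . \label{lin}
\end{equation}

We now regard $V$ as given and solve for the parameters.

\subsection*{Case 1: $\Xi=\alpha=\beta=0$}

For $P={\bf 1}$, Eqs.~(\ref{fwd}) give $\Xi=\alpha=\beta=J=0$ and $\tau=n\cdot n'$. Equation~(\ref{moduli}) then becomes
\begin{equation}
|V|=\begin{pmatrix}\frac{1+\tau}2&\frac{1-\tau}2&p\\[2pt]
\frac{1-\tau}2&\frac{1+\tau}2&p\\[2pt] p&p&|\tau|\end{pmatrix},\quad p=\sqrt{\frac{1-\tau^2}2}. \label{zero}
\end{equation}
The four mixing parameters of Refs.~\cite{Lin2021,Lin2026a,Lin2026b} thus contain only one observable, the angle between $n$ and $n'$.

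Conversely, let $V$ have $\Xi=\alpha=\beta=0$. Then $J=0$ by Eq.~(\ref{J2}), and $P={\bf 1}$ with $n\cdot n'=\tau$ reproduces $V$. So this case needs no phase, and every other case needs at least one.

\subsection*{Case 2: $\Xi>0$}

Assume first that $\alpha\beta J\ne0$. Then $0<w<1$ and $|\tau|<1$. Choose either sign in $\xi=\pm\sqrt\Xi$, and define
\begin{subequations}\label{sol}
\begin{gather}
h=\frac{\Sigma-4\xi J}{2w},\label{solh}\\
\cos\theta=\frac{\alpha}{\sqrt h},\qquad\cos\theta'=\frac{\beta}{\sqrt h},\label{solc}\\
\chi=\arg\big(\xi+i\sqrt h\big),\\
\cot\phi=\frac{\tau-\alpha\beta/h}{\xi},\qquad0<\phi<\pi .\label{solphi}
\end{gather}
\end{subequations}
We must show that these angles are real and that they reproduce $V$.

\emph{Both values of $h$ are positive.} Let
\begin{equation}
D=\alpha^2\beta^2+\Xi\,(\alpha^2+\beta^2-2\tau\alpha\beta).
\end{equation}
Since $|\tau|<1$, we have $D>\alpha^2\beta^2$. Expanding and using Eq.~(\ref{J2}) gives $\Sigma^2-4wD=16\,\Xi J^2$. The two values in Eq.~(\ref{solh}) are therefore the roots of
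\begin{equation}
Q(t)=wt^2-\Sigma t+D .
\end{equation}
Their product is positive, so it suffices to show $\Sigma>0$. This is clear if $\tau\alpha\beta\ge0$. If $\tau\alpha\beta<0$, it follows from Eq.~(\ref{J2}) in the form
\begin{align}
(1-w)\Sigma={}&16J^2+4\alpha^2\beta^2+4w(\alpha^2+\beta^2)\nonumber\\
&-2\tau\alpha\beta(1+3w).
\end{align}

\emph{Both values exceed $\alpha^2$ and $\beta^2$.} Comparison of coefficients gives the identity
\begin{align}
t\,Q(t)={}&(\Xi+t)\big[\Xi t^2+(\tau t-\alpha\beta)^2\big]\nonumber\\
&-\Xi\,(t-\alpha^2)(t-\beta^2). \label{key}
\end{align}
It shows that $Q>0$ on the closed interval with endpoints $\alpha^2$ and $\beta^2$. Since $Q\le0$ between its roots, the roots lie both above this interval or both below it. If both were below, their product would be less than $\alpha^2\beta^2$. But the product is $D/w>\alpha^2\beta^2$. Hence both are above, and Eq.~(\ref{solc}) defines real angles $\theta,\theta'\in(0,\pi)$.

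\emph{The angles reproduce $V$.} Equation~(\ref{key}) at $t=h$, together with Eq.~(\ref{solphi}), gives
\begin{equation}
s^2s'^2=\frac{(h-\alpha^2)(h-\beta^2)}{h^2}=\frac{\xi^2+h}{\sin^2\phi}.
\end{equation}
By the choice of $\chi$ it follows that $X\sin\phi=\xi$ and $Y\sin\phi=\sqrt h$. Equation~(\ref{fa}) now returns the prescribed $\alpha$ and $\beta$. Equation~(\ref{ft}) returns $\alpha\beta/h+\xi\cot\phi=\tau$. Equation~(\ref{nec}) then returns $w$, and Eq.~(\ref{lin}) returns $J$ with its sign.

\emph{There are no other solutions.} The replacement
\begin{equation}
(\chi,\phi)\to(\chi+\pi,\phi+\pi) \label{eq1}
\end{equation}
leaves the mass matrices unchanged. The replacement
\begin{equation}
(\theta,\theta',\chi)\to(\pi-\theta,\pi-\theta',-\chi) \label{eq2}
\end{equation}
only reverses the sign of the first generation in both sectors. We identify solutions related in these ways. Any solution can then be taken to have $\sin\phi>0$ and $Y>0$, and Eqs.~(\ref{fwd}), (\ref{nec}) and (\ref{lin}) force it to be Eq.~(\ref{sol}). Neither replacement changes $\xi$, so there are exactly two solutions.

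It remains to allow $\alpha\beta J=0$. The matrices of Eq.~(\ref{V}) with at most one phase, together with all their rephasings, form a continuous image of a compact set. They are therefore a closed subset of $U(3)$. The function $\alpha\beta J$ is real-analytic and not identically zero on the connected manifold $U(3)$, so the points with $\alpha\beta J\neq0$ are dense in the open set $\Xi>0$. Hence the whole of that open set is reached.

\subsection*{Case 3: $\Xi=0$ and $(\alpha,\beta)\ne(0,0)$}

Here $w=\tau^2$, and Eq.~(\ref{J2}) reads
\begin{equation}
4J^2=\tau\alpha\beta(1+\tau^2)-\alpha^2\beta^2-\tau^2(\alpha^2+\beta^2). \label{J3}
\end{equation}
This rules out $\tau\alpha\beta<0$.

If $\tau\alpha\beta>0$, put $h=\alpha\beta/\tau$, $c=\alpha/\sqrt h$ and $c'=\beta/\sqrt h$. Then $cc'=\tau$, and Eq.~(\ref{J3}) gives
\begin{equation}
(1-c^2)(1-c'^2)=h+\frac{4J^2}{\tau\alpha\beta}\ge h>0 .
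\end{equation}
Since $|cc'|\le1$, both $|c|$ and $|c'|$ are less than 1. We may therefore take $\chi=\pi/2$ and $\sin\phi=\sqrt h/(ss')$. Equations~(\ref{fwd}) then reproduce $w,\tau,\alpha,\beta$, and hence $|J|$. The sign of $J=-\frac12Y^2Z\sin\phi\cos\phi$ is set by that of $\cos\phi$, which is still free.

If $\tau\alpha\beta=0$, Eq.~(\ref{J3}) forces $J=\tau=\alpha\beta=0$. For $\beta=0$ take $\theta'=\chi=\phi=\pi/2$ and $\sin2\theta=2\alpha$, which is possible because $|\alpha|\le1/2$. For $\alpha=0$ exchange the roles of $\theta$ and $\theta'$. One phase is again enough.

\subsection*{Case 4: $\Xi<0$}

By Eq.~(\ref{nec}), fewer than two phases cannot suffice. That two always do follows from a standard factorization of unitary matrices.

Let $W$ have columns $(e_1\pm ie_2)/\sqrt2$ and $e_3$, and put $\Omega=WVW^\dagger$. The matrix $\Omega^T\Omega$ is symmetric and unitary, so its real and imaginary parts are commuting real symmetric matrices. Hence $\Omega^T\Omega=O'^TP^2O'$ with $O'\in SO(3)$ and $P$ diagonal and unitary.

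The matrix $O^T=\Omega O'^TP^{-1}$ is both unitary and orthogonal, and therefore real. We choose the sign of $P$ so that $\det O=1$. Then
\begin{equation}
V=(OW)^\dagger P\,(O'W),
\end{equation}
which is Eq.~(\ref{V}) up to rephasing, with $n=Oe_3$ and $n'=O'e_3$. Removing an overall phase from $P$ leaves two.\\

Finally, suppose that $V_{00}$ has the largest modulus in $V$. Each squared modulus in the definition of $\tau$ then lies between $0$ and $w$. Thus $|\tau|\le w$ and
\begin{equation}
\Xi\ge w(1-w)\ge0 .
\end{equation}
This completes the proof of the theorem.

Two pairs of mass matrices with the same masses and mixing differ only by a change of weak basis. So every pair $M^u,M^d$ with nondegenerate masses can be brought to the form of Eq.~(\ref{model}) with at most one phase.

\section{The measured CKM matrix and the BAU problem}

We use the central values of the global fit of Ref.~\cite{PDG}: $\sin\theta_{12}=0.22501$, $\sin\theta_{13}=0.003732$, $\sin\theta_{23}=0.04183$ and $\delta=1.147$. They give $J=3.117\times10^{-5}$. The numbers below follow by substitution in the formulas of Sec.~II, with no fitting.

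Exchanging the labels $\pm$ in one sector reverses $\tau$ and leaves $\Xi$ unchanged. It corresponds to $(n,C)\to(-n,-C)$, which does not alter the matrix. The 36 assignments of Ref.~\cite{Lin2021} therefore reduce to the nine choices of $V_{00}$ in Table~\ref{tabXi}.

\begin{table}[tbp]
\centering
\begin{tabular}{|c|ccc|}
\hline
$\Xi$ & $d$ & $s$ & $b$\\
\hline
$u$ & $+6.05\times10^{-3}$ & $-0.223$ & $-0.200$\\
$c$ & $-0.224$ & $-5.1\times10^{-4}$ & $-0.201$\\
$t$ & $-0.200$ & $-0.201$ & $+0.192$\\
\hline
\end{tabular}
\caption{\label{tabXi}The value of $\Xi$ for each choice of the two quarks labeled $0$. Positive entries need one phase and negative entries need two.}
\end{table}

Only $V_{00}=V_{tb}$ and $V_{00}=V_{ud}$ allow a single phase. The choice $V_{00}=V_{cs}$, selected by the fit of Ref.~\cite{Lin2021}, would require
\begin{equation}
\tfrac12\big(1-|V_{cs}|\big)^2\le|V_{ub}|^2+|V_{td}|^2 .
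\end{equation}
The left side is $3.5\times10^{-4}$ and the right side is $0.88\times10^{-4}$, a discrepancy far beyond the experimental errors.

Both allowed choices fall under Case 2 with $\alpha\beta J\ne0$. The measured CKM matrix thus has exactly four one-phase realizations, up to the equivalences stated above. They are listed in Table~\ref{tabsol}, and each reproduces all nine moduli and $J$.

\begin{table}[tbp]
\centering
\begin{tabular}{|c|c|rrrr|}
\hline
$(+,-,0)$ & $\xi$ & $\theta$ & $\theta'$ & $\chi$ & $\phi$\\
\hline
$(u,c,t),(d,s,b)$ & $+$ & $93.88$ & $94.16$ & $1.56$ & $26.13$\\
 & $-$ & $93.30$ & $93.54$ & $-1.84$ & $-26.10$\\
\hline
$(c,t,u),(s,b,d)$ & $+$ & $27.23$ & $27.49$ & $20.09$ & $23.10$\\
 & $-$ & $27.91$ & $28.17$ & $-20.21$ & $-22.03$\\
\hline
\end{tabular}
\caption{\label{tabsol}All one-phase solutions at the central values, rounded and in degrees. Equation~(\ref{eq1}) has been applied to the rows with $\xi<0$.}
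\end{table}

For example, the first row comes from
\begin{align*}
w&=0.998236,&\tau&=0.897920,\\
\alpha&=-8.082\times10^{-4},&\beta&=-8.679\times10^{-4}.
\end{align*}
These give $\xi=0.43815$ and $h=1.4286\times10^{-4}$, and then $X=0.99471$, $Y=0.027135$, $Z=0.00491$ and $\sin\phi=0.44048$. As a check, Eq.~(\ref{fJ}) returns $J=3.12\times10^{-5}$.

In this solution $X\simeq1$ and $Z\simeq0$, so $\cos\phi\simeq\tau\simeq\cos2\theta_{12}$. The phase is close to twice the Cabibbo angle.

A second phase cannot make this phase small. Let $P={\rm diag}(e^{i\phi_k})$ be arbitrary, put $r_k=n_kn_k'$, and define $\delta_1=\phi_2-\phi_3$ and cyclically. Then $w=|\sum_kr_ke^{i\phi_k}|^2$, and the trace in Eq.~(\ref{trace}) gives $\tau=\sum_kr_k\cos\delta_k$. With $z_k=r_k\sin\delta_k$ and $\sum_k\delta_k=0$,
\begin{equation}
\Xi=\sum_kz_k^2-2\sum_{k<l}z_kz_l\le\Big(\sum_k|z_k|\Big)^2\le\max_k\sin^2\delta_k ,
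\end{equation}
where the last step uses $\sum_k|r_k|\le1$. For $V_{00}=V_{tb}$, some phase difference must therefore be at least $\arcsin\sqrt\Xi=25.99^\circ$. The one-phase solutions exceed this bound by less than $0.2^\circ$.

We turn to the four $S_N$ patterns of Ref.~\cite{Lin2019}. In the order given there, they are Eq.~(\ref{axial}) with
\begin{equation}
\sqrt3\,n=(1,1,1),\ (-1,1,1),\ (1,-1,1),\ (1,1,-1).
\end{equation}
Two different patterns have $n\cdot n'=\pm1/3$. Equation~(\ref{zero}) then gives the moduli $1/3$ and $2/3$ found in that paper, but with $J=0$.

The value $0.171$ was obtained there from $V_{cd}V_{ts}V_{cb}^*V_{us}^*$, which is not invariant under rephasing. It also exceeds the unitarity bound \cite{DGW}
\begin{equation}
|J|\le\frac1{6\sqrt3}\simeq0.0962 . \label{max}
\end{equation}
The formula for $J$ in Eq.~(12) of Ref.~\cite{Lin2026b} violates the same bound, since it gives $1/9$ at $x=y=x'=-y'=1$.

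With one phase these patterns do violate CP. Table~\ref{tabSN} follows from Eq.~(\ref{fJ}). For two equal patterns and $\phi=2\pi/3$, Eqs.~(\ref{fwd}) give $w=1/3$ and $\tau=\alpha=\beta=0$. All moduli are then $1/\sqrt3$, and the bound (\ref{max}) is attained. The four patterns differ only by signs of generations, so these examples lie within the family of Ref.~\cite{HS}.

\begin{table}[tbp]
\centering
\begin{tabular}{|c|cccc|}
\hline
$|J|$ & 1 & 2 & 3 & 4\\
\hline
1 & $f_-$ & $g$ & $g$ & $f_+$\\
2 & $g$ & $f_-$ & $f_+$ & $g$\\
3 & $g$ & $f_+$ & $f_-$ & $g$\\
4 & $f_+$ & $g$ & $g$ & $f_-$\\
\hline
\end{tabular}
\caption{\label{tabSN}$|J|$ for the $S_N$ patterns of the up sector (rows) and the down sector (columns). Here $f_\pm=\frac2{27}|\sin\phi|(1\pm\cos\phi)$ and $g=\frac1{27}|\sin2\phi|$.}
\end{table}

The measure of CPV used for the BAU in Refs.~\cite{Lin2019,Lin2022} is
\begin{equation}
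\Delta_{CP}\propto J\prod_{k<l}(m_{u,k}^2-m_{u,l}^2)\prod_{k<l}(m_{d,k}^2-m_{d,l}^2).
\end{equation}
Without the phase it vanishes for all values of the parameters. With the phase, and at fixed masses, an $S_N$ pattern can raise it above its measured value by a factor of up to
\begin{equation}
\frac{1/(6\sqrt3)}{3.12\times10^{-5}}\simeq3.1\times10^3 ,
\end{equation}
and no unitary mixing matrix can do better.

This leaves more than six of the ten orders of magnitude that Ref.~\cite{Lin2019} quotes as missing. Moreover, $\Delta_{CP}$ is not itself a baryon yield. That requires a transport calculation \cite{Gavela,Huet} and a sufficient departure from equilibrium, which the electroweak crossover of the SM does not supply \cite{Kajantie}.

\section{Conclusions and Discussions}

The five-parameter mass matrices need not be abandoned to describe quark mixing. One relative phase on one generation enlarges the set of attainable mixing matrices from a CP-conserving curve to the whole four-dimensional space. The eigenvalues and eigenvectors stay in closed form, and the mixing stays independent of the masses.

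Equations~(\ref{fwd}) give the exact splitting of the fourfold degeneracy sought in Refs.~\cite{Lin2026a,Lin2026b}, together with $J$. Equations~(\ref{sol}) recover the mass matrices from the data. The sign of $\Xi$ decides which assignments need a second phase, and for the measured matrix exactly four one-phase solutions remain. Since only unitarity was used, the theorem also holds for leptons with Dirac neutrinos.

The result does not extend to more generations. For $N$ generations, with $M_I$ of maximal rank, the eigenvectors of a solution of Eq.~(\ref{comm}) depend on $N(N-1)/2-\lfloor N/2\rfloor$ angles. A real change of basis fixes those of the up sector, and the phase and its direction add $N$ parameters. For $N\ge4$ the total is smaller than the $(N-1)^2$ parameters of a general mixing matrix.

Two limits should be kept in mind. The one-phase form has ten parameters for ten observables, so it describes the CKM matrix exactly but does not predict it. It also does not explain the BAU. Either step would need a symmetry or dynamics that fixes $\phi$ and the two axes, and Table~\ref{tabsol} lists the values that such a theory must produce.

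\end{document}
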